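\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\A}{\mathbb A}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}\newcommand{\G}{\mathbf G}
\newcommand{\fp}{\mathfrak p}\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Reg}{Reg}

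\title{Uniform Methods for Counting Wreath Product Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a number field has at least one $B$-extension, and $O(X^\theta)$ of them with discriminant at most $X$. We prove Malle's conjecture for $S_3\wr B$ when $\theta<23/10$ and for $S_4\wr B$ when $\theta<5/2$, with no hypothesis on class groups. This includes every realizable $B$ whose primitive components have degree at most $7$. The proof rests on new bounds, uniform in the base field, for the number of cubic and quartic extensions, and it uses the recent zero-free half-plane for Dedekind zeta functions. The same bounds give Malle's conjecture for a second representation of $S_3\wr B$, and new class group averages.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ and a transitive permutation group $G$ of degree $n$. Write $D_{K/k}$ for the norm of the relative discriminant of $K/k$. Let $\cF_{n,k}(G;X)$ be the set of degree $n$ extensions $K\subset\bar k$ of $k$ with $D_{K/k}\le X$ whose Galois closure has group $G$, as a permutation group. For the groups expected to occur with positive density, Malle's conjecture \cite{Mal} reads as follows.

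\begin{conjecture}\label{conj}
If $G$ contains a transposition, then $\#\cF_{n,k}(G;X)\sim c(k,G)X$ for some $c(k,G)>0$.
\end{conjecture}

These groups are the wreath products of a symmetric group with a transitive group $B$, say of degree $m$. Alberts, Lemke Oliver, Wang and Wood \cite[Theorem 1.9]{ALOWW} proved Conjecture~\ref{conj} for $S_3\wr B$, provided that a $B$-extension exists and
\begin{equation}\label{eq:old}
\sum_{F\in\cF_{m,k}(B;X)}|\Cl_F[2]|^{2/3}\ll X^\theta\qquad\text{for some }\theta<2.
\end{equation}
We remove the class group from this hypothesis, enlarge the range of $\theta$, and prove the analogue for $S_4\wr B$ in a still larger range.

\subsection{Example Corollaries}

In this subsection $B$ is a transitive group of degree $m$, and $k$ has at least one $B$-extension. The proofs are in Section~\ref{sec:examples}.

\begin{corollary}\label{cor:seven}
Suppose that a point stabilizer is joined to $B$ by a chain of subgroups, each of index at most $7$ in the next. Then Conjecture~\ref{conj} holds over $k$ for $S_3\wr B$ and $S_4\wr B$.
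\end{corollary}

Examples are $B=S_6$, $S_7$ and $S_5\wr S_5$, over every number field.

\begin{corollary}\label{cor:sextic}
Let $G=S_3\wr B$ in degree $6m$, with $S_3$ acting regularly. If $\#\cF_{m,k}(B;X)\ll X^\theta$ for some $\theta<13/10$, then $\#\cF_{6m,k}(G;X)\sim cX^{1/3}$ for some $c>0$, as Malle predicts.
\end{corollary}

For a prime $\ell\nmid[K:F]$, put $h_\ell(K/F)=|\Cl_K[\ell]|/|\Cl_F[\ell]|$.

\begin{corollary}\label{cor:CLM}
Suppose that $\#\cF_{m,k}(B;X)\ll X^\theta$. Let $(n,\ell)=(2,3)$ and $\theta<13/10$, or $(n,\ell)=(3,2)$ and $\theta<3/2$. For an $(S_n\wr B)$-extension $K/k$, let $F$ be the intermediate field of index $n$. Order by discriminant those $K$ with $\rk\cO_K^\times-\rk\cO_F^\times=u$. If there are any, then the mean of $h_\ell(K/F)$ is $1+\ell^{-u}$.
\end{corollary}

The last two results apply to every $B$ satisfying Malle's weak upper bound, for instance to nilpotent $B$ \cite{Alb}.

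\subsection{Main Results}

Put $\gamma_3=7/10$ and $\gamma_4=3/2$.

\begin{theorem}\label{thm:main}
Let $n\in\{3,4\}$, let $k$ be a number field, and let $B$ be a transitive group of degree $m$ for which $k$ has a $B$-extension. Suppose that $\#\cF_{m,k}(B;X)\ll X^\theta$.
\begin{enumerate}
\item[(i)] If $\theta<n-\gamma_n$, then $\#\cF_{nm,k}(S_n\wr B;X)\sim cX$ for some $c>0$.
\item[(ii)] If $\theta\ge n-\gamma_n$, then $\#\cF_{nm,k}(S_n\wr B;X)\ll_\epsilon X^{(\theta+\gamma_n)/n+\epsilon}$.
\end{enumerate}
\end{theorem}

For $n=3$ this strengthens both parts of \cite[Theorem 1.9]{ALOWW}. Even with the conjectural bound $|\Cl_F[2]|\ll|\disc F|^\epsilon$, that theorem gives only the range $\theta<2$ and the exponent $(\theta+1)/3$.

Call an extension of degree $n\in\{2,3,4\}$ \emph{primitive} if it has no proper intermediate field. For $n=4$ this means that the group is $A_4$ or $S_4$. Let $N_n(F;Y)$ count the primitive degree $n$ extensions $K/F$ with $D_{K/F}\le Y$.

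\begin{theorem}\label{thm:uniform}
For $n\in\{3,4\}$, every number field $F$ and every $Y\ge1$,
\[
N_n(F;Y)\ll_{[F:\Q],\epsilon}|\disc F|^{\gamma_n+\epsilon}\,Y.
\]
\end{theorem}

All of these results use the following theorem from a recent preprint of Liu, which extends \cite{OAI} to arbitrary number fields.

\begin{theorem}[Quasi-Riemann hypothesis, \cite{Liu}]\label{thm:QRH}
There is a $\sigma_0<1$ such that no Dedekind zeta function vanishes for $\operatorname{Re}(s)>\sigma_0$.
\end{theorem}

It enters only through Lemma~\ref{lem:primes}, and a constant $\sigma_0$ depending on the degree would suffice.

\begin{remark}
One would like the range $\theta<n$, and also the case $n=5$. We prove neither. Theorem~\ref{thm:uniform} with $\gamma_3=0$ would already imply $|\Cl_F[3]|\ll|\disc F|^\epsilon$.
\end{remark}

\subsection{Method of Proof}

An extension of $F$ of degree $n\le4$ gives a short vector in a hermitian bundle $W$ of rank $d=1$, $4$ or $12$. We bound the mean number of short vectors over nearly semistable bundles. The bound has the expected size as soon as $Y\ge|\disc F|^{d/2}$, the point at which $W$ has covolume about $1$.

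After division by $Y^{1/2}$, this mean is log-convex, and it is symmetric about that point by duality. Passing to suborders shows that its nondegenerate part increases with $Y$. If the mean were too large, it would therefore be flat near the center, and the short vectors would span exactly half of $W$. We rule this out by examining the effect of suborders on such a half. Class field theory handles the remaining small values of $Y$.

\subsection{History}

Kl\"uners \cite{Kl12} treated the groups $C_2\wr B$. The summation over subfields in Section~\ref{sec:wreath} follows \cite[Section 3]{ALOWW}, and the counts over a fixed field are due to Datskovsky--Wright \cite{DW} and Bhargava--Shankar--Wang \cite{BSW}. In terms of our $\theta$, the range obtained from \eqref{eq:old} in \cite[Corollary 1.6]{ALOWW} is $\theta<5/3+O(1/m)$. Alberts and Bucur \cite{AB} have since treated wreath products by certain nilpotent groups.

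The closest predecessor of Theorem~\ref{thm:uniform} is the bound
\[
N_3(F;Y)\ll|\disc F|^{1+\epsilon}|\Cl_F[2]|^{2/3}Y
\]
of Lemke Oliver, Wang and Wood \cite[Corollary 3.2]{LOWW}. Passing to suborders is their ``propagation of orders.'' They also proved the case $n=2$ of Corollary~\ref{cor:CLM} for $2$-groups and some other groups, and they suggested the case $n=3$. Section~\ref{sec:mod} borrows the weights of filtered spaces from Faltings--W\"ustholz \cite{FW}. Lemma~\ref{lem:class} uses ideas of Gerth \cite{Ger}, Kl\"uners \cite{Kl06} and Ellenberg--Venkatesh \cite{EV}. Frei, Sofos and Widmer \cite{FSW} have applied the quasi-Riemann hypothesis to class group torsion.

\subsection{Layout of the Paper}

Section~\ref{sec:bundles} introduces the bundles. Section~\ref{sec:degenerate} bounds the degenerate vectors, and Section~\ref{sec:mod} studies suborders. These are combined in Section~\ref{sec:mean}. Theorems~\ref{thm:uniform} and~\ref{thm:main} are proved in Sections~\ref{sec:uniform} and~\ref{sec:wreath}.

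\subsection{Notation}

For a number field $F$, put
\[
r=[F:\Q],\qquad D=\max(3,|\disc F|),\qquad \Lambda=D^{1/2}.
\]
In Sections~\ref{sec:bundles}--\ref{sec:uniform}, implied constants may depend on $r$ and on auxiliary parameters such as $\epsilon,\tau,\iota$, but not otherwise on $F$. The constant in an exponent $O(\tau)$ is absolute. We write $\lg$ for the logarithm to base $\Lambda$, and $|\mathfrak a|$ for the norm of an ideal.

\section{Bundles and Fields}\label{sec:bundles}

\subsection{Bundles}

A \emph{bundle} $E$ is a finitely generated projective $\cO_F$-module with a Euclidean or hermitian norm at each infinite place. Subbundles are saturated. Let $\deg E$ be the Arakelov degree divided by $\log\Lambda$, so that the $\mathbb Z$-lattice $E$ has covolume $\asymp\Lambda^{\rk E-\deg E}$. The slope is $\mu(E)=\deg E/\rk E$, and $\mu_{\max}(E)$ is the largest slope of a subbundle. For Harder--Narasimhan (HN) filtrations see \cite{Gra}. We ignore errors $O(1/\log D)$ in degrees and slopes when they only affect implied constants.

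A \emph{section} of $E$ is an element with all norms at most $1$. Let $H(E)$ be the number of sections. A nonzero section spans a line of nonnegative degree. If $\lambda_i$ are the successive minima of $E$ over $\mathbb Z$, and $E_1$ is a subbundle, then
\begin{equation}\label{eq:minima}
H(E)\asymp\prod_i\max(1,\lambda_i^{-1}),\qquad H(E)\ll H(E_1)H(E/E_1).
\end{equation}
Let $\omega$ be the inverse different, which has degree $2$. Minkowski's second theorem and transference give the Riemann--Roch formula
\begin{equation}\label{eq:RR}
H(E)\asymp\Lambda^{\deg E-\rk E}H(E^\vee\otimes\omega).
\end{equation}
We also use Chen's theorem \cite{Che}: for bundles of bounded rank,
\begin{equation}\label{eq:chen}
\mu_{\max}(E_1\otimes\dots\otimes E_j)\le\sum_i\mu_{\max}(E_i)+O(1/\log D).
\end{equation}

The next lemma is an arithmetic Clifford inequality; compare \cite{Gro}. Put
\[
\varphi(w)=\max(0,\ w/2,\ w-1).
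\]

\begin{lemma}\label{lem:clifford}
If $V$ is a tensor product of symmetric powers of semistable bundles, then $H(V)\ll\Lambda^{\rk(V)\varphi(\mu(V))}$.
\end{lemma}

\begin{proof}
Symmetric powers are direct summands of tensor powers, up to bounded index. So by \eqref{eq:chen}, lines in $V$ have degree at most $\mu(V)$, and likewise for $V^\vee$. Rescale the norms to vary $\mu(V)$. For $\mu(V)\le0$ we get $H(V)\ll1$. For $\mu(V)\ge2$ the claim then follows from \eqref{eq:RR}. In between it follows because the product in \eqref{eq:minima} is log-convex in $\mu(V)$.
\end{proof}

\subsection{Points and pairs}

We use three prehomogeneous representations $(\G,\mathbf V)$, with $\dim\G=\dim\mathbf V=d$.
\[
\begin{array}{c|c|c|c|c}
n&\G&\text{bundles}&W&d\\\hline
2&\GL_1&\rk E=1&E^{\otimes2}&1\\
3&\GL_2&\rk E=2&\Sym^3E\otimes(\det E)^{-1}&4\\
4&(\GL_2\times\GL_3)/\GL_1&\rk M=2,\ \rk E=3&\Hom(M,\Sym^2E)&12
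\end{array}
\]
A \emph{point} is an element $P$ of $\G(F)\backslash\G(\A_F)/\G(\widehat\cO_F)$. It determines the bundles shown. For $n=4$ they are determined up to a twist that does not change $W$, and we take $\mu(E)=0$. Write $\mu=\mu(W)$. We give $\G(\widehat\cO_F)$ volume $1$ and fix Haar measures on $\G(\R)$ and $\G(\mathbb C)$. Rescaling the norms of $W$ preserves the volume of a set of points.

A \emph{cell} is a set in which each slope under discussion is confined to an interval of length $\lg2$. A condition such as $\deg W=b$ refers to a cell. By the class number formula, Brauer--Siegel, and the fact that $\mathrm{SL}_j$ has Tamagawa number $1$, a cell of rank $j$ bundles has volume $\Lambda^{j^2+o(1)}$. A cell of points has volume $\Lambda^{d+o(1)}$.

A vector is \emph{degenerate} if its discriminant vanishes. The nondegenerate $\G(F)$-orbits correspond to \'etale $F$-algebras of degree $n$, and the geometric stabilizer is $S_n$ \cite{WY}. Write $K_x$ for the algebra of $x$. A \emph{pair} $(P,x)$ is a point together with a nondegenerate section of $W$. It is \emph{primitive} if $K_x$ is a primitive field extension. We measure pairs by integrating the number of $x$ over $P$.

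The discriminant of $x$ is a section of $\det W$. It thus defines an ideal of norm $\ll\Lambda^{\deg W}$, and $K_x$ is unramified away from this ideal and $2$.

\begin{lemma}\label{lem:fields}
Each degree $n$ extension $K/F$ arises from a set of pairs of volume $\gg1$ with $\Lambda^{\deg W}\asymp D_{K/F}$.
\end{lemma}

\begin{proof}
Choose $x$ with $K_x\cong K$. By the parametrizations of cubic and quartic rings (see \cite[Section 3]{BSW}), at each finite place there is a $g_v$ such that $g_v^{-1}x$ is integral with the discriminant of $K_v/F_v$. For $n=2$ this holds up to a bounded factor above $2$. At each infinite place, choose $g_v$ so that $g_v^{-1}x$ is one of finitely many fixed vectors of norm $1/2$. Now multiply $g$ by a fixed small neighborhood of the identity at infinity. The product formula gives $\deg W$.
\end{proof}

\subsection{Flags}

A flag in the underlying bundles induces a filtration of $W$. The \emph{weight} of a coordinate is the slope of the graded piece containing it. Let $c$ be the dimension of the relevant flag variety.

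For $n=3$, a line of degree $\mu+t$ in $E$ gives the weights $\mu\pm t$ and $\mu\pm3t$. Put $\delta=2t$.

For $n=4$, consider $E_1=\langle y_3\rangle\subset E_2=\langle y_2,y_3\rangle\subset E$, and let $y_i$ have graded slope $s_i$, so that $\sum s_i=0$. Consider also a line $M_1\subset M$ of degree $\mu(M)+t$. Write $x=(\sum a_{ij}y_iy_j,\sum b_{ij}y_iy_j)$, where the first form is the restriction to $M_1$. Using the same letter for a coordinate and its weight, we put
\[
a_{ij}=\mu-t+s_i+s_j,\qquad b_{ij}=\mu+t+s_i+s_j,\qquad \delta=2t+2s_3-2s_1.
\]
For a partial flag, slopes are repeated according to rank.

By the Iwasawa decomposition and $\vol(F\backslash\A_F)\asymp\Lambda$, a cell of flagged points has volume
\begin{equation}\label{eq:flagvol}
\Lambda^{d-c-\delta+o(1)},
\end{equation}
uniformly in the cell. Within a cell, the graded pieces and the extension classes are independently Haar distributed, up to bounded factors.

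\section{Degenerate Sections}\label{sec:degenerate}

For $0<\tau<1$, let $\cR_\tau$ be the set of points such that every subbundle $E'\subset E$ has \emph{excess} $\deg E'-\rk(E')\mu(E)$ at most $\tau$, and likewise for $M$. This set is stable under twisting and duality. Let $\cR_\tau(b)$ be its cell $\deg W=b$.

\begin{proposition}\label{prop:degenerate}
For $b\le d$, the integral over $\cR_\tau(b)$ of the number of degenerate sections of $W$ is $\ll\Lambda^{d+O(\tau)}$.
\end{proposition}

\begin{proof}
Shrinking the norms only adds sections, so take $\mu=1$. We suppress errors $O(\tau)$ in all exponents. The zero section contributes $\Lambda^d$, which settles $n=2$.

In each remaining geometric orbit listed below, $x$ determines a canonical flag, necessarily defined over $F$. We may therefore integrate over flagged points, counting the sections whose canonical flag is the given one. On $\cR_\tau$ every flag satisfies
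\begin{equation}\label{eq:ss}
t\le0,\qquad s_3\le0\le s_1.
\end{equation}
A nonzero coordinate, or a block of coordinates with nonzero determinant, has nonnegative weight. In every case these conditions bound the slopes, so there are $(\log D)^{O(1)}$ cells. We show that each contributes at most $\Lambda^{d+\cE}$ with $\cE\le0$. Two rules are used.

(a) Let $V_1\subset W$ be a step of the filtration. Fix $x$ modulo $V_1$, and suppose that the unipotent radical acts transitively on $x+V_1$. Averaging over extension classes then turns the sum over $V_1(F)$ into an integral over $V_1(\A_F)$, since unipotent groups have Tamagawa number $1$ and trivial Galois cohomology. So each coordinate of $V_1$, of weight $w$, contributes $\Lambda^{w-1}$.

(b) Let $V$ be a graded piece of slope $w$ which is a line bundle, a twisted symmetric square of a rank $2$ bundle, or a tensor product of two rank $2$ bundles. Then the mean of $H(V)$, over bundles with bounded HN slopes, is at most $\Lambda^{\rk(V)\varphi(w)}$. On the semistable locus this is Lemma~\ref{lem:clifford}. A destabilizing line of excess $z$ has probability at most $\Lambda^{-2z}$. It increases the bound by at most $\Lambda^{2z}$, because $\varphi$ is nondecreasing and $1$-Lipschitz.

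If (a) is applied to the coordinates $V_1$ and (b) to the other nonzero coordinates $V_0$, then \eqref{eq:flagvol} gives
\[
\cE=-c-\delta+\sum_{V_0}\varphi(w)+\sum_{V_1}(w-1).
\]

For $n=3$, the flag is the repeated factor. A triple factor gives $\cE\le-1-2t+(1+3t)\le0$. A double factor gives $\cE\le-1-2t+(1+t)+3t\le0$.

For $n=4$, the classification of pencils of conics gives ten nonzero degenerate orbits. Seven appear in the following table. All weights in $V_0$ are nonnegative. In the first five rows we use $\varphi(w)\le w$. In the last two, these weights are at most $2$ by \eqref{eq:ss}, and we use $\varphi(w)=w/2$.
{\small\[
\begin{array}{l|l|c|l|l|l}
x&\text{flag}&c&V_0&V_1&\text{bound for }\cE\\\hline
(0,y_3^2)&M_1,E_1&3&b_{33}&&-2-t-s_3\\
(0,y_2y_3)&M_1,E_2&3&b_{22},b_{23},b_{33}&&t\\
(y_3^2,y_2y_3)&\text{full}&4&a_{33},b_{23}&b_{33}&-2-t+s_1+2s_3\\
(y_3^2,y_1y_3+y_2^2)&\text{full}&4&a_{33},b_{13},b_{22}&b_{23},b_{33}&-1+t+s_3\\
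(y_2y_3,y_1y_3+y_2^2)&\text{full}&4&a_{23},b_{13},b_{22}&a_{33},b_{23},b_{33}&-1-s_1+s_3\\
(y_1y_3,y_2y_3)&E_1&2&a_{13},a_{23},b_{13},b_{23}&a_{33},b_{33}&2s_3\\
(y_3^2,y_1y_2)&M_1,E_1&3&a_{33},b_{11},b_{12},b_{22}&b_{13},b_{23},b_{33}&-1+2t-s_3/2
\end{array}
\]}
Each bound is at most $0$ by \eqref{eq:ss}. In rows $1$, $3$ and $7$ one also uses $b_{33}\ge0$, $b_{23}\ge0$ and $a_{33}\ge0$, respectively.

\emph{The orbit of $(y_2^2+y_3^2,y_1y_3)$.} The flag is full, and $a_{22},b_{13}\ge0$. Average $b_{22},b_{23},b_{33}$ over the unipotent radical of the stabilizer of $M_1$ and $E_2$. Bound the number of choices of $a_{33}$, given $a_{22}$ and $a_{23}$, by Lemma~\ref{lem:clifford}. Then average $a_{23}$ over the remaining root subgroup. This gives
\[
\cE=-4+2s_2+\varphi(b_{13})+\varphi(a_{22})+\varphi(a_{33}).
\]
If $a_{33}\ge0$, then $\varphi(w)\le w$ gives $\cE\le-b_{13}-2s_1\le0$. Otherwise
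\[
\cE\le\max(-\tfrac52+\tfrac t2+2s_2,\ -3+3s_2)\le0,
\]
because $b_{13}\ge0$ implies $s_2\le1$.

\emph{The orbit of $(y_2^2,y_3^2)$.} The flag is $E_2$, with $c=2$ and $\delta=-3s_1$. The image of $M$ spans a rank $2$ subbundle $S'$ of $S=\Sym^2E_2$. The map $S\to\cL=S/S'$ is a nondegenerate section of $\cL\otimes S^\vee$, so this bundle has slope $w\ge0$. Also
\[
z:=\deg S'-\deg M=2-2s_1-w\ge0,
\]
and hence $w\le2$. Integrating (b) over $\cL$, the mean number of $S'$ is at most $\Lambda^{1+3w/2}$. The sublattices of $S'$ are counted by $\zeta_F(s)\zeta_F(s-1)$, so the $(M,x)$ with given $S'$ have volume at most $\Lambda^{2z}$. Dividing by the volume $\Lambda^4$ of a cell of $M$, we get
\[
\cE\le-2+3s_1+(1+\tfrac32w)+2z-4=-1-s_1-\tfrac w2\le0.
\]

\emph{The orbit of $(0,q)$, with $q$ nonsingular.} The flag is $M_1$, and $q$ is a section of the bundle $V=(M/M_1)^\vee\otimes\Sym^2E$, of slope $1+t\ge0$. The stabilizer of $q$ in $(\GL_1\times\GL_3)/\GL_1$ is $\mathrm{SO}(q)$, which has Tamagawa number $2$. By Hasse--Minkowski, distinct rational orbits lie in distinct adelic orbits. The invariant measure on forms is $dq/|\det q|^2$. By unfolding, the volume of all $(M/M_1,E,q)$ modulo twisting, weighted by $\Lambda^{-(1+\epsilon)\deg V}$, is
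\[
\ll\Lambda^3\prod_{\fp}(1-|\fp|^{-1})^{-1}\int_{\cO_\fp^6}|\det q|_\fp^{2\epsilon}\,dq\ll\Lambda^3\zeta_F(1+2\epsilon)\ll\Lambda^3.
\]
A cell has volume $\Lambda^9$, so the mean number of $q$ is at most $\Lambda^{\deg V-6}=\Lambda^{6t}$. Thus $\cE\le-1+4t\le0$.
\end{proof}

\section{Modifications}\label{sec:mod}

\begin{lemma}\label{lem:primes}
Fix $\iota>0$. Let $\Omega/\Q$ be Galois of bounded degree, with $|\disc\Omega|^\iota\le Z$ and $Z$ sufficiently large. Then $\gg Z/\log Z$ primes in $[Z,2Z]$ split completely in $\Omega$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:QRH} and the explicit formula give the prime ideal theorem for $\Omega$ with error $O(Z^{\sigma_0}\log^2(Z|\disc\Omega|))$.
\end{proof}

\subsection{Passing to a suborder}

In the rest of this section $D$ is large, $\iota>0$ is small and fixed, and all HN slopes of $E$ and $M$ are $O(1)$.

Given a pair $(P,x)$, let $\Omega$ be the Galois closure over $\Q$ of a splitting field of $K_x$. Its discriminant is $D^{O(1)}$. Over $\Omega$, the vector $x$ determines $\binom n2$ lines $\ell\subset E\otimes_{\cO_F}\Omega$, which we call \emph{directions}.
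\begin{itemize}
\item For $n=2$, the only direction is the whole space.
\item For $n=3$, the directions are the linear factors of $x$.
\item For $n=4$, they are the equations of the six lines joining the four base points of the pencil $x(M)$. Each has an opposite $\ell^\circ$, and $q_\ell=\ell\ell^\circ$ is a singular member of the pencil. We regard $q_\ell$ as an element of $M\otimes\Omega$.
\end{itemize}

Let $p\in[\Lambda^\iota,2\Lambda^\iota]$ split completely in $\Omega$ and be prime to the discriminant ideal of $x$. Embed $\Omega$ in $\Q_p$, which picks a prime $\fp$ of $F$, and scale $\ell$ and $q_\ell$ to be primitive at $\fp$. The \emph{modification} at $(p,\ell)$ changes only the lattices at $\fp$, by
\[
E'_\fp=E_\fp+p^{-1}\ell\,\mathbb Z_p,\qquad M'_\fp=M_\fp+p^{-1}q_\ell\,\mathbb Z_p.
\]
To describe $W'$, define a filtration $W\otimes_{\cO_F}\Omega=W^\ell_{-1}\supset W_0^\ell\supset W_1^\ell\supset W_2^\ell$. For $n=2$, every step is the whole space. For $n=3$, $W_i^\ell$ consists of the forms divisible by $\ell^{i+1}$. For $n=4$ and $i\ge0$,
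\[
W_i^\ell=\{\psi:\ \ell^i\text{ divides every element of }\psi(M),\ \ \ell^{i+1}\mid\psi(q_\ell)\},
\]
of dimensions $9,4,1$. Then $W'_\fp=\sum_ip^{-i}(W_\fp\cap W_i^\ell)$. As $x\in W_0^\ell$, we obtain a new pair $(P',x)$. We have $\deg W'=\deg W+2\lg p$, and the discriminant ideal is multiplied by $\fp^2$.

Consider boundedly many subspaces of $E$, $M$ or $W$, each spanned over $\Q$ by lattice vectors of length $D^{O(1)}$. We say that $p$ is \emph{in general position} if reduction modulo $p$ preserves the dimensions of their intersections with the $\ell$, $q_\ell$ and $W_i^\ell$, and of their images modulo these spaces. These dimensions are certified by nonzero minors of bounded degree and height $D^{O(1)}$. Hence all but $O(1)$ of our primes are in general position.

\begin{lemma}\label{lem:volume}
Let $\mathcal X$ be a set of pairs and let $j$ be fixed. Apply $j$ successive modifications to each pair, in prescribed directions, at all choices of distinct primes in general position. The resulting pairs have volume at least $\Lambda^{j\iota-o(1)}\vol(\mathcal X)$.
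\end{lemma}

\begin{proof}
Each modification locally preserves volume, and Lemma~\ref{lem:primes} supplies $\Lambda^{j\iota-o(1)}$ choices. The primes used divide the final discriminant ideal, which has $O(1)$ prime factors of this size.

Given the primes, we recover $P$, because $x$ is integral with unit discriminant for only one coset in $\G(F_\fp)/\G(\cO_\fp)$. Indeed, the split integral vectors with unit discriminant form one $\G(\cO_\fp)$-orbit, and their stabilizers lie in $\G(\cO_\fp)$. So each final pair arises $O(1)$ times.
\end{proof}

A \emph{round} consists of $\binom n2$ modifications, one in each direction.

\begin{lemma}\label{lem:round}
If $\iota$ is small in terms of $\tau$, a round in general position preserves $\cR_\tau$.
\end{lemma}

\begin{proof}
A round changes each excess by $O(\iota)$, so only subbundles of excess greater than $2\tau/3$ matter. There is at most one of each rank. Otherwise the sum or intersection of two would have excess greater than $4\tau/3$.

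Such a subbundle gains $\lg p$ in degree exactly when it contains the direction used. For $n=3$, a line contains at most $1/3$ of the directions. For $n=4$, a line of $E$, a plane of $E$ and a line of $M$ contain at most $1/6$, $1/2$ and $1/3$ of them. Each fraction is smaller than the corresponding ratio of ranks, so the excess decreases.
\end{proof}

\subsection{Weights of subspaces}

For a subspace $U\subset W\otimes_{\cO_F}\Omega$, put
\[
w_\ell(U)=\sum_{i=0}^2\dim(U\cap W_i^\ell)-\dim U,\qquad w(U)=\sum_\ell w_\ell(U).
\]

\begin{lemma}\label{lem:weights}
If $\dim U<d/2$, then $w(U)\le\binom n2-1$.
\end{lemma}

\begin{proof}
For $n=2$ we have $U=0$. For $n=3$, a nonzero cubic form has three zeros, so $w(U)\le0$.

For $n=4$ we prove $w(U)\le\dim U$ for all $U$. The function $w-\dim$ is supermodular, so its maximizers are closed under sums. The largest maximizer is therefore stable under the stabilizer $S_4$ of $x$. It suffices to show that $6w_\ell(U)\le\dim U$ for stable $U$.

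Identify $W_{-1}^\ell/W_0^\ell$ with the quadratic forms on the line $\ell=0$, by restricting $\psi(q_\ell)$. Let $J_\ell$ be the image of $U$. The numbers $j=\dim J_\ell$ and $k_i=\dim(U\cap W_i^\ell)$ do not depend on $\ell$, and
\[
w_\ell(U)=k_1+k_2-j.
\]
Label the base points $1,\dots,4$, and write $\ell_{ab}$ for the line through $a$ and $b$.

Suppose that $k_1=4$. Let $\alpha\in M^\vee$ annihilate $q_\ell$. Then $U$ contains $\alpha\otimes q$ for every conic $q$ through the singular point of $q_\ell$. The three such $\alpha$ satisfy a linear relation with nonzero coefficients, while the evaluations at the three singular points are independent. So no nonzero functional vanishes on $U$. Thus $\dim U=12$ and $w_\ell(U)=2$.

Now let $k_1\le3$. Since $W_1^{\ell_{13}}\cap W_1^{\ell_{34}}=0$, we have $\dim U\ge2k_1$. It is therefore enough to prove $w_\ell(U)\le\max(0,k_1-2)$.

Suppose that $k_2=1$. Then $J_{\ell_{ab}}$ contains the two squares vanishing at $a$ and at $b$. If $j=3$ we are done, so assume that these squares span $J_{\ell_{ab}}$. Take $\psi\in U\cap W_1^{\ell_{13}}$, and write $\psi(q_{\ell_{12}})=\ell_{13}y$ and $\psi(q_{\ell_{13}})=\kappa\ell_{13}^2$. Restriction to $\ell_{12}$ and $\ell_{34}$ shows that $y$ vanishes at the points $1$ and $3$. Restriction to $\ell_{24}$ shows that $\kappa=0$. So $\psi\in W_2^{\ell_{13}}$, whence $k_1=1$ and $w_\ell(U)=0$.

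Suppose that $k_2=0$. We must show $j\ge\min(k_1,2)$. If $j=0$, every $\psi\in U$ sends each $q_\ell$ to a multiple of itself. Then $U\subset\Omega x$ and $k_1=0$.

Finally let $k_1\ge2$. The $\psi\in W_1^{\ell_{13}}$ whose image vanishes at all four base points form a line. So there is a $\psi\in U\cap W_1^{\ell_{13}}$ whose image does not vanish at, say, the point $4$. As $q_{\ell_{14}}$ and $q_{\ell_{34}}$ span $M$, we may assume by symmetry that $J_{\ell_{34}}$ contains a form vanishing at $3$ but not at $4$. Applying the transposition $(34)$ gives $j\ge2$.
\end{proof}

\begin{lemma}\label{lem:half}
Fix $\gamma>0$, and let $\iota$ be small in terms of $\gamma$. Suppose that half of the $dr$ successive minima of $W$ are at most $\Lambda^{-\gamma}$, and that the rest are at least $\Lambda^\gamma$. Suppose also that the $\Q$-span $U$ of the sections is not an $F$-subspace. Then after a round in general position,
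\[
H(W')\ll\Lambda^{(\binom n2-1)\iota}H(W).
\]
\end{lemma}

\begin{proof}
The minima change by factors $\Lambda^{O(\iota)}$, so the gap persists. By \eqref{eq:minima}, $H(W')/H(W)$ is comparable to the generalized index $[U\cap W':U\cap W]$.

The space $W\otimes_{\mathbb Z}\Omega$ is a sum of $r$ conjugate summands, one of which is $W\otimes_{\cO_F}\Omega$. Let $U_0$ be the intersection of $U\otimes\Omega$ with that summand. Its $r$ conjugates are independent in $U\otimes\Omega$. They do not span, since $U$ is not an $F$-subspace. Hence $\dim U_0<d/2$.

Consider the modification at $(p,\ell)$. Choose a basis $(e_i)$ of $W\otimes\mathbb Z_p$ such that $(p^{-w_i}e_i)$ is a basis of $W'\otimes\mathbb Z_p$. Thus $w_i=0$ away from $\fp$. Let $\xi_I$ be the primitive Pl\"ucker coordinates of $U$. The $p$-part of the index has exponent
\[
\min_I\Big(v_p(\xi_I)+\sum_{i\in I}w_i\Big)\le\min_{p\nmid\xi_I}\sum_{i\in I}w_i.
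\]
By general position, the right side equals $\dim(U_0\cap W_1^\ell)+\dim(U_0\cap W_2^\ell)$ minus the dimension of the image of $U\otimes\Omega$ in $W_{-1}^\ell/W_0^\ell$. This is at most $w_\ell(U_0)$. Now multiply over $\ell$ and apply Lemma~\ref{lem:weights}.
\end{proof}

\section{A Mean Value Theorem}\label{sec:mean}

\begin{theorem}\label{thm:mean}
For $b\ge d$ we have $\displaystyle\int_{\cR_\tau(b)}H(W)\ll\Lambda^{b+O(\tau)}$.
\end{theorem}

\begin{proof}
By \eqref{eq:minima}, rescaling from degree $d$ to degree $b$ multiplies $H(W)$ by $O(\Lambda^{b-d})$. So it suffices to treat $b=d$.

\emph{Profiles.} Consider a sequence of fields of degree $r$ with $D\to\infty$, and subsets of $\cR_\tau(0)$ of volume $\Lambda^{\nu+o(1)}$ on which the minima of $W$ are uniformly $\Lambda^{l_i+o(1)}$. Call $(\nu,l_1,\dots,l_{dr})$ a \emph{profile}. Then $\nu\le d$. The $l_i$ are bounded, by \eqref{eq:chen} and Minkowski's second theorem. After rescaling to degree $b$ we have $H(W)=\Lambda^{h(b)+o(1)}$, where
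\[
h(b)=\sum_i\max\Big(0,\frac b{dr}-l_i\Big).
\]
Attach to the profile the convex function
\[
e(b)=\nu+h(b)-\frac{b+d}2.
\]
Let $\Xi$ be the supremum of $e(d)$ over all profiles. The minima fall into $(\log D)^{O(1)}$ dyadic ranges, so it is enough to show that $\Xi\le C\tau$ for a large absolute constant $C$. Suppose that $\Xi>C\tau$.

By a diagonal argument, the set of profiles is closed. So $\Xi$ is attained, and among the profiles attaining it there is one with $\nu$ maximal.

\emph{Duality.} The bundle $W^\vee\otimes\omega$ agrees, up to bounded index, with the bundle $W$ of a twisted dual point. For $n=2$ this uses Hecke's theorem that the class of the different is a square. Passing to this point preserves volume and $\cR_\tau$. By \eqref{eq:RR}, if $e(b)$ comes from a profile, then so does $e(2d-b)$.

\emph{Propagation.} We claim that every profile satisfies
\begin{equation}\label{eq:flat}
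e(b)\le\Xi\qquad\text{for }|b-d|\le\tau.
\end{equation}
By duality we may take $b<d$. Suppose that $e(b)\ge\Xi$. Then $\nu+h(b)\ge d+\Xi-\tau/2$. By Proposition~\ref{prop:degenerate} the degenerate sections are negligible, so we have a set of pairs in degree $b$ of volume $\Lambda^{\nu+h(b)+o(1)}$.

Choose a small $\iota$ such that a whole number of rounds leads from degree $b$ to degree $d$. Lemmas~\ref{lem:volume} and~\ref{lem:round} give pairs over $\cR_\tau(d)$ of volume at least $\Lambda^{\nu+h(b)+(d-b)/2-o(1)}=\Lambda^{d+e(b)-o(1)}$. Hence $e(b)\le\Xi$, which proves \eqref{eq:flat}.

\emph{The extremal profile.} Take the profile with $e(d)=\Xi$ and $\nu$ maximal. By convexity and \eqref{eq:flat}, $e$ is constant on $[d-\tau,d+\tau]$. So $h$ has slope $1/2$ there. In degree $b=d-\tau/2$, the minima therefore have the gap required in Lemma~\ref{lem:half}, with $\gamma=\tau/(3dr)$.

Let $U$ be the span of the sections. If $U$ were an $F$-subspace, it would have rank $d/2$, and \eqref{eq:chen} would give
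\[
H(W)\asymp\Lambda^{\deg U-d/2}\ll\Lambda^{O(\tau)}.
\]
This is impossible, since $\nu\le d$ gives $h(b)\ge\Xi-\tau/4$.

Apply one round to the pairs in degree $b$, and put $\beta=\binom n2\iota$. We may assume $b+2\beta<d$. The new pairs lie over $\cR_\tau(b+2\beta)$ and have volume at least $\Lambda^{\nu+h(b)+\beta-o(1)}$. By Lemma~\ref{lem:half}, pigeonholing their minima yields a profile with
\[
\nu'+h'(b+2\beta)\ge\nu+h(b)+\beta,\qquad h'(b+2\beta)\le h(b)+\beta-\iota.
\]
The first inequality says that $e'(b+2\beta)\ge\Xi$. By convexity and \eqref{eq:flat}, it follows that $e'(d)=\Xi$. But the two inequalities together give $\nu'\ge\nu+\iota$, contradicting the choice of $\nu$.
\end{proof}

\begin{corollary}\label{cor:exit}
Let $b,i\ge0$ be bounded, with $b+2i\ge d$. Consider the primitive pairs with $\deg W=b$ such that $\rk(E)(\mu_{\max}(E)-\mu(E))\le i$, and likewise for $M$. They have volume $\ll\Lambda^{b+i+\epsilon}$.
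\end{corollary}

\begin{proof}
We may assume that $D$ is large. For a primitive pair, the directions are Galois conjugate and span. So no proper $F$-subspace of $E$ contains one. The same holds for the $q_\ell$ in $M$.

Suppose that $\mu_{\max}(E)-\mu(E)>\lg p$, and let $E^*$ be the last proper step of the HN filtration. A modification in general position leaves $E^*$ unchanged. It raises $\mu_{\max}(E/E^*)$, which is at most $\mu(E)$, by at most $\lg p$. So $\mu_{\max}(E)$ is unchanged, while $\deg E$ grows by $\lg p$. If instead $\mu_{\max}(E)-\mu(E)\le\lg p$, then this difference is at most $2\lg p$ afterwards. The same argument applies to $M$.

Choose $\tau$ small in terms of $\epsilon$, and $\iota$ small in terms of $\tau$. After $j=\lceil i/\iota\rceil$ modifications, our pairs lie over $\cR_\tau(b+2j\iota)$. By Lemma~\ref{lem:volume} and Theorem~\ref{thm:mean}, their original volume is $\ll\Lambda^{b+j\iota+O(\tau)}$.
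\end{proof}

\section{Uniform Bounds}\label{sec:uniform}

\subsection{Large discriminants}

\begin{proposition}\label{prop:large}
For $Y\ge1$ we have
\begin{align*}
N_2(F;Y)&\ll D^\epsilon(Y+D^{1/4}Y^{1/2}),\\
N_3(F;Y)&\ll D^\epsilon(Y+D^{3/4}Y^{3/4}+DY^{1/2}).
\end{align*}
For $Y\ge D^3$ we have $N_4(F;2Y)-N_4(F;Y)\ll D^{3/2+\epsilon}Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fields}, it suffices to bound the volume of the primitive pairs with $\Lambda^{d\mu}\asymp Y$. Divide these into cells according to their HN flags. Put
\[
\eta(w)=\varphi(w)-w+1=\max(1-w,\ 1-w/2,\ 0).
\]
By \eqref{eq:minima}, Lemma~\ref{lem:clifford} and \eqref{eq:flagvol}, a cell contributes $\ll Y\Lambda^{R+\epsilon}$, where
\[
R=-c-\delta+\sum_{\text{weights }w}\eta(w).
\]

The coordinates of negative weight vanish on every section, since the corresponding graded pieces have no nonzero sections. For $n=3$, irreducibility therefore forces $\mu-3t\ge0$. For $n=4$, primitivity forces
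\begin{equation}\label{eq:prim}
a_{13},\ a_{22},\ b_{11}\ge0,
\end{equation}
as in \cite{Bha}. Otherwise the pencil would have a rational singular member or a rational base point.

For $n=4$ put $u=s_2-s_1$ and $v=s_3-s_2$, so that $t,u,v\ge0$. By \eqref{eq:prim}, only $a_{11}$ and $a_{12}$ can be negative, and
\[
a_{11}\ge-\min(u+v,2u,2t),\qquad a_{12}\ge-\min(u,v,2t).
\]
Thus $\sigma:=2u+2v+\min(0,a_{11})+\min(0,a_{12})$ is at least $\max(u,v)$, and
\[
R=-c-2t-\sigma+\Sigma,\qquad\text{where }\Sigma=\sum_w\min(1,\eta(w)).
\]
This formula also holds for $n=3$ with $u=v=\sigma=0$, and for $n=2$ with $t=0$ as well.

First let $\mu\ge100$, and put $z=\max(t,u,v)$. All weights are at least $\mu-3z$. So either $\Sigma=0$ or $z>32$, and in both cases $R\le-z/2$. The sum over cells is then geometric and gives $O(D^\epsilon Y)$.

Now let $\mu\le100$. There are $(\log D)^{O(1)}$ cells.

\emph{The case $n=2$.} Apply Corollary~\ref{cor:exit} with $i=\max(0,(1-\mu)/2)$.

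\emph{The case $n=3$.} Put $i=\max(0,\frac32-\mu,2-2\mu)$. The required bound is $Y\Lambda^{i+\epsilon}$. Corollary~\ref{cor:exit} covers the cells with $2t\le i$, so let $2t>i$. Then $c=1$. If $\mu\ge3/2$, we have
\[
R\le-1-2t+4\eta(\mu)+2t\le0.
\]
If $\mu\le3/2$, then $\mu+t\le2$, and so
\[
R=3-2\mu-2t+\tfrac12\max(0,\mu+3t-2).
\]
If the last term vanishes, then $R\le\frac32-\mu$. Otherwise $\mu>1$, and
\[
R=2-\tfrac32\mu-\tfrac t2\le\tfrac32-\mu.
\]

\emph{The case $n=4$.} Here $\deg W\ge6$, and we apply Corollary~\ref{cor:exit} with $i=3$. It remains to show that $R\le3$ when $2t\ge3$ or $3s_3=u+2v\ge3$.

Let $2t\ge3$. If $u=v=0$, then all $b_{ij}\ge3$, so $R\le-1-3+6$. Otherwise $c\ge3$ and $b_{13},b_{22},b_{23},b_{33}\ge3$, so $R\le-3-3+8$.

Let $u+2v\ge3$. By \eqref{eq:prim},
\[
b_{33}\ge a_{33}\ge\max(u+v,2v)\ge2,\qquad a_{23}\ge\max(u,v)\ge1,\qquad b_{23}\ge b_{13}\ge u+v\ge\tfrac32.
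\]
Hence $\Sigma\le8$. If $t,u,v$ are all positive, then $c=4$ and $\sigma\ge1$. If one of them vanishes, then $c\ge2$ and $\sigma\ge3$. In both cases $R\le3$.
\end{proof}

The first bound, with $Y=1$ and base field $L$, gives the auxiliary estimate
\begin{equation}\label{eq:two}
|\Cl_L[2]|\ll_{[L:\Q],\epsilon}|\disc L|^{1/4+\epsilon}.
\end{equation}

\subsection{Small discriminants}

We recall two standard consequences of class field theory.

A noncyclic cubic extension $L/F$ with quadratic resolvent $Q$ has $\disc(L/F)=\disc(Q/F)\ff^2$ for an ideal $\ff$. The number of $L$ with given $Q$ and $\ff$ is $\ll|\ff|^\epsilon h_3(Q/F)$. For $\ff=1$ it is $\asymp h_3(Q/F)-1$.

A primitive quartic extension $K/F$ with cubic resolvent $L$ has $\disc(K/F)=\disc(L/F)\ff^2$. The number of $K$ with given $L$ and $\ff$ is $\ll|\ff|^\epsilon h_2(L/F)$. For $\ff=1$ it is $\asymp h_2(L/F)-1$.

In this subsection, $\lesssim$ means $\ll$ up to a factor $(DY)^\epsilon$, and all relative discriminants are at most $Y$. Brauer--Siegel and the bound $\Reg_L\gg\Reg_F$ of \cite{FS} give
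\begin{equation}\label{eq:trivial}
|\Cl_L|/|\Cl_F|\lesssim D^{([L:F]-1)/2}Y^{1/2}.
\end{equation}
The kernel of $\Cl_F\to\Cl_L$ has bounded order, since it embeds in $H^1$ of the unit group of the Galois closure.

\begin{lemma}\label{lem:class}
Let $Q/F$ be quadratic, and let $L/F$ be any cubic extension with resolvent $Q$. Then
\begin{enumerate}
\item[(i)] $|\Cl_F[2]|\,h_3(Q/F)\lesssim D^{1/2}Y^{1/2}$;
\item[(ii)] $h_3(Q/F)\lesssim D^{1/2}Y^{1/3}$;
\item[(iii)] $h_3(Q/F)\,h_2(L/F)\lesssim DY^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The kernel of the norm $\Cl_Q\to\Cl_F$ contains the image of $\Cl_F[2]$ and a subgroup of order $h_3(Q/F)$. Apply \eqref{eq:trivial}.

(ii) This is a relative Ellenberg--Venkatesh argument. It uses a quotient of the Arakelov class group, where \cite[Section 2]{LOWW} uses a subgroup. By (i) we may assume that $D_{Q/F}$ is large and exceeds $D^\epsilon$.

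Let $S$ be the set of infinite places of $F$ that split in $Q$. Take the product of $\R^S$ with the group of fractional ideals of $Q$. Let $J$ be its quotient by the ideals of $F$ and by the elements $((\log|z/\bar z|_v)_v,(z))$ for $z\in Q^\times$. The component group of $J$ is the cokernel of $\Cl_F\to\Cl_Q$.

The identity component is $\R^S/\Gamma$, where $\Gamma$ consists of logarithms of relative units and contains those of their squares. So $\Gamma$ has first minimum $\gg1$ and covolume $\ll\Reg_Q/\Reg_F$. The subgroup $3J$ has index $h_3(Q/F)$. It is therefore covered by $\lesssim(DD_{Q/F})^{1/2}/h_3(Q/F)$ sets of diameter $1$.

Suppose that two distinct primes $\mathfrak P,\mathfrak P'$ of $Q$, split over $F$ and of norm at most $2Z$, have their cubes in the same set. Then there is a $z\notin F$ with $(z)=\mathfrak m\mathfrak P'^3\mathfrak P^{-3}$ for a fractional ideal $\mathfrak m$ of $F$, and with $|z|_v\asymp|\bar z|_v$ at all infinite places. If $\fp$ lies below $\mathfrak P$, then
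\[
0\ne(z-\bar z)^2\in\mathfrak m^2\fp^{-6}\disc(Q/F).
\]
This element of $F$ has norm $\ll|\mathfrak m|^2$, so $D_{Q/F}\ll Z^6$. Take $Z$ to be a small multiple of $D_{Q/F}^{1/6}$. By Lemma~\ref{lem:primes}, the cover must then have $\gg Z/\log Z$ members, which proves (ii).

(iii) We compare $3$-class groups as Gerth does \cite{Ger}; Kl\"uners used such a comparison in \cite{Kl06}. Let $A$ be the $3$-class group of the Galois closure of $L/F$, and let $A_Q$ be that of $Q$. Superscripts $\pm$ denote eigenspaces for the involution fixing $L$. Thus $A^+$ is the $3$-class group of $L$.

Let $\rho$ have order $3$ in the Galois group, and put $\partial=\rho-\rho^{-1}$. Then $\partial A=(1-\rho)A$ and $\partial A^+=(\partial A)^-$. The ambiguous class number formula gives $|A/\partial A|\lesssim|A_Q|$. The norm $A\to A_Q$ has cokernel of order at most $3$, so $\partial A$ has index $\lesssim1$ in its kernel. That kernel contains the image of $A_Q[3]^-$. Hence $h_3(Q/F)\lesssim|\partial A^+|$.

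As $\partial$ kills the classes coming from $F$, we see that $h_3(Q/F)$ is $\lesssim$ the $3$-part of $|\Cl_L|/|\Cl_F|$. The prime-to-$3$ part is at least $h_2(L/F)$. Apply \eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
\emph{The case $n=3$.} For $Y\ge D^{3/5}$, use Proposition~\ref{prop:large}. In general there are $\lesssim D^{1/2}Y^{1/2}$ cyclic cubic extensions, so
\[
N_3(F;Y)\lesssim D^{1/2}Y^{1/2}+\sum_{D_{Q/F}\le Y}h_3(Q/F)\,(Y/D_{Q/F})^{1/2}.
\]
There are $\ll|\Cl_F[2]|$ quadratic extensions with a given discriminant. So Lemma~\ref{lem:class}(i) gives $N_3(F;Y)\lesssim D^{1/2}Y^{3/2}$, which suffices for $Y\le D^{2/5}$. Lemma~\ref{lem:class}(ii) and the bound for $N_2$ give
\[
N_3(F;Y)\lesssim D^{1/2}Y^{4/3}+D^{3/4}Y^{5/6},
\]
which suffices for $D^{2/5}\le Y\le D^{3/5}$.

\emph{The case $n=4$.} By Proposition~\ref{prop:large} we may take $Y\le D^3$. We have
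\[
N_4(F;Y)\lesssim\sum_{D_{L/F}\le Y}h_2(L/F)\,(Y/D_{L/F})^{1/2}.
\]
By partial summation, it is enough to prove that
\[
T(Y):=\sum_{D_{L/F}\le Y}h_2(L/F)\lesssim D^{3/2}Y\qquad\text{for }Y\le D^3.
\]
For $D\le Y\le D^3$, Proposition~\ref{prop:large} and \eqref{eq:two} give
\[
T(Y)\lesssim D^{3/4}Y^{3/4}(D^3Y)^{1/4}=D^{3/2}Y.
\]
For $Y\le D$, the cyclic $L$ contribute $\lesssim D^{1/2}Y^{1/2}\cdot DY^{1/2}$ by \eqref{eq:trivial}. By Lemma~\ref{lem:class}(iii), the others contribute
\[
\lesssim DY^{1/2}\sum_{D_{Q/F}\le Y}(Y/D_{Q/F})^{1/2}\lesssim DY^{3/2}+D^{5/4}Y\ll D^{3/2}Y.\qedhere
\]
\end{proof}

\section{Wreath Products by $S_3$ and $S_4$}\label{sec:wreath}

We use the following results of \cite[Theorems 2 and 6]{BSW} for a fixed field $F$ and $2\le n\le4$. Call a collection of local conditions \emph{acceptable} if, at all but finitely many primes, it allows every algebra that is unramified or has transposition inertia. The number of $S_n$-extensions $K/F$ with $D_{K/F}\le Y$ satisfying such conditions is asymptotic to $Y$ times a positive constant times a product of local masses. Now let $(n,\ell)$ be $(2,3)$ or $(3,2)$, and suppose the conditions fix the algebras at the infinite places. Then the mean of $h_\ell(K/F)$ is $1+\ell^{-u}$, where $u=\rk\cO_K^\times-\rk\cO_F^\times$.

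\begin{lemma}\label{lem:generic}
Let $F/k$ be a $B$-extension. Among the $S_n$-extensions $K/F$, those whose group over $k$ is not $S_n\wr B$ have density zero. For $(n,\ell)$ as above, this also holds with the weights $h_\ell(K/F)$.
\end{lemma}

\begin{proof}
If the group of $K/k$ contains a transposition, then it contains $S_n^m$ by conjugation, so it is $S_n\wr B$. At a prime of $k$ that splits completely in $F$, the Frobenius is a transposition with probability bounded away from zero. These events are independent at any finite set of primes, with or without weights. There are infinitely many such primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $S_n\wr B$ has a unique system of blocks of size $n$. So each $(S_n\wr B)$-extension $K/k$ has a unique intermediate field $F$ of index $n$. It is a $B$-extension, and $D_{K/k}=D_{F/k}^nD_{K/F}$.

Let $A_F(X)$ count the $K\in\cF_{nm,k}(S_n\wr B;X)$ with a given $F$. By Lemma~\ref{lem:generic}, $A_F(X)/X$ tends to a positive limit $c_F$. By Theorem~\ref{thm:uniform},
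\begin{equation}\label{eq:fiber}
A_F(X)\ll_{k,m,\epsilon}D_{F/k}^{\gamma_n-n+\epsilon}X.
\end{equation}
If $\theta<n-\gamma_n$, the coefficients in \eqref{eq:fiber} have a finite sum over $F$. Dominated convergence gives (i), with $c=\sum_Fc_F$. Otherwise, summing \eqref{eq:fiber} over $D_{F/k}\le X^{1/n}$ gives (ii).
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:seven}]
We follow Schmidt \cite{Sch}. Let $L/F$ have degree $2\le j\le7$ and no intermediate field, with $|\disc L|\le X$. By Minkowski's theorem, $L$ is generated over $F$ by an integer of relative trace zero whose conjugates are $\ll(X/D)^{1/(2r(j-1))}$. Counting the coefficients of its minimal polynomial shows that there are $\ll(X/D)^{(j+2)/4}$ such $L$.

Refine the given chain to a maximal one. Induction along it gives $\#\cF_{m,k}(B;X)\ll X^{9/4+\epsilon}$. Since $9/4<23/10<5/2$, Theorem~\ref{thm:main}(i) applies.
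\end{proof}

For the remaining corollaries, take $\ff=1$ in the two consequences of class field theory in Section~\ref{sec:uniform}. Theorem~\ref{thm:uniform} and Proposition~\ref{prop:large} then give
\begin{equation}\label{eq:moments}
\sum_{D_{Q/F}\le Y}h_3(Q/F)\ll D^{7/10+\epsilon}Y,\qquad
\sum_{D_{L/F}\le Y}h_2(L/F)\ll D^{3/2+\epsilon}Y,
\end{equation}
where $Q$ runs over quadratic and $L$ over cubic extensions of $F$.

\begin{proof}[Proof of Corollary~\ref{cor:sextic}]
The blocks of size $6$ defining $G$ are the supports of its elements of index $3$. So each $G$-extension is canonically the Galois closure $\widetilde L$ of a noncyclic cubic extension $L$ of a $B$-extension $F$. With $Q$ and $\ff$ as before,
\[
D_{\widetilde L/k}=D_{F/k}^6\,|\ff|^4D_{Q/F}^3=D_{F/k}^6\,|\ff|^{-2}D_{L/F}^3.
\]
Fixing $\ff$ is an acceptable collection of local conditions on $L$. By Lemma~\ref{lem:generic}, the count for fixed $(F,\ff)$ is $(c_{F,\ff}+o(1))X^{1/3}$, with $c_{F,1}>0$. By \eqref{eq:moments}, it is uniformly
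\[
\ll D_{F/k}^{-13/10+\epsilon}\,|\ff|^{-4/3+\epsilon}X^{1/3}.
\]
Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CLM}]
For each $F$ that occurs, the limiting mean is $1+\ell^{-u}$, by \cite[Theorem 6]{BSW} and Lemma~\ref{lem:generic}. By \eqref{eq:moments}, the weighted and unweighted counts for $F$ are both $\ll D_{F/k}^{\gamma_{n+1}-n+\epsilon}X$. Our hypothesis is that $\theta<n-\gamma_{n+1}$, so dominated convergence applies to both.
\end{proof}

\end{document}
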